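\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{question*}{Question}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\aT}{\mathfrak{a}_{\mathrm{T}}}
\newcommand{\restr}{{\upharpoonright}}
\newcommand{\concat}{{}^\smallfrown}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\tp}{top}
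\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\Fn}{Fn}

\title{Realizing the spectra of $\aT$ and $\fa$ simultaneously}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove in {\sf ZFC} that if Cantor space can be partitioned into $\theta\geq\fa$ non-empty closed sets, then there is a mad family of size $\theta$. So $\fa\leq\aT$ implies $\spec(\aT)\subseteq\spec(\fa)$. Conversely, under {\sf GCH} we realize any two sets $\Theta\subseteq\Lambda$ with the same maximum and the usual closure properties as $\spec(\aT)$ and $\spec(\fa)$ in a single model. Their sizes and minima are arbitrary. This extends a theorem of Fischer and Schembecker, which realizes $\Theta$ alone and requires $\aleph_1\in\Theta$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\spec(\fa)$ be the set of sizes of infinite maximal almost disjoint (mad) families on $\omega$. Let $\spec(\aT)$ be the set of uncountable sizes of partitions of $2^\omega$ into non-empty closed sets. Their minima are $\fa$ and $\aT$. The basic problem is to decide which sets can be such spectra. Call a set $\Theta$ of uncountable cardinals \emph{admissible} if
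\begin{enumerate}[(I)]
\item $\Theta$ has a largest element, and its cofinality is uncountable,
\item every singular limit of members of $\Theta$ belongs to $\Theta$,
\item $\theta^+\in\Theta$ whenever $\theta\in\Theta$ has countable cofinality.
\end{enumerate}
Both spectra have maximum $\fc$, and they satisfy (II) by results of Hechler \cite{Hechler} and Brian \cite{Brian1}. If $0^\dagger$ does not exist, then $\spec(\aT)$ satisfies (III) \cite{Brian2}.

Over a model of {\sf GCH}, Blass \cite{Blass} realized many admissible sets containing $\aleph_1$ as $\spec(\fa)$. Shelah and Spinas \cite{ShelahSpinas} extended this to other regular minima. They also state that (III) may be omitted, but Schembecker \cite{Schembecker} has pointed out a gap in that part of their argument. He shows that (III) can fail for either spectrum if the singular cardinals hypothesis fails. For partitions, the following two theorems are the starting point of this paper.

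\begin{theorem*}[Brian, \cite{Brian1}]
Under {\sf GCH}, every admissible $\Theta$ whose minimum is regular and larger than $|\Theta|$ equals $\spec(\aT)$ in a c.c.c.\ extension.
\end{theorem*}

\begin{theorem*}[Fischer, Schembecker, \cite{FS}]
Under {\sf GCH}, every admissible $\Theta$ with $\aleph_1\in\Theta$ equals $\spec(\aT)$ in a c.c.c.\ extension.
\end{theorem*}

We remove the assumption on the minimum, and we prescribe the mad spectrum at the same time. The two spectra turn out not to be independent (Theorem~\ref{THM_ZFC}):

\begin{theorem*}
Every $\theta\in\spec(\aT)$ with $\theta\geq\fa$ belongs to $\spec(\fa)$. Hence $\fa\leq\aT$ holds if and only if $\spec(\aT)\subseteq\spec(\fa)$.
\end{theorem*}

Our main result is that every such inclusion between admissible sets occurs.

\begin{maintheorem*}
Assume {\sf GCH}. Let $\Theta\subseteq\Lambda$ be admissible sets with the same maximum. Then some cofinality preserving forcing extension satisfies
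\[
\spec(\aT)=\Theta\quad\text{and}\quad\spec(\fa)=\Lambda .
\]
The forcing is c.c.c.\ in each of the following cases:
\begin{enumerate}[\normalfont(a)]
\item $\aleph_1\in\Theta$;
\item neither $\min(\Theta)$ nor $\min(\Lambda\setminus\{\aleph_1\})$ is singular of uncountable cofinality;
\item ${\sf V=L}$.
\end{enumerate}
\end{maintheorem*}

Case (a) with $\Lambda=\Theta$ gives the theorem of Fischer and Schembecker. Case (b) removes the bound on $|\Theta|$ from Brian's theorem, as he asked in \cite{Brian1}. It also gives, for example, a model of
\[
\spec(\aT)=\{\aleph_\omega,\aleph_{\omega+1},\aleph_{\omega+5}\},\qquad
\spec(\fa)=\{\aleph_3,\aleph_\omega,\aleph_{\omega+1},\aleph_{\omega+2},\aleph_{\omega+5}\}.
\]
If $0^\dagger$ does not exist, then in the setting $\aleph_1\in\Theta$ of \cite{FS} our hypotheses are also necessary. So there we obtain a complete classification of the pairs of spectra (Corollary~\ref{COR_Classification}).

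The proof combines several earlier ideas. As in \cite{Blass,ShelahSpinas,FS}, a cardinal is excluded by copying a name along an isomorphism between small complete subforcings. We iterate along a template, a method due to Shelah \cite{Shelah} and developed by Brendle \cite{Brendle1,Brendle2}. Our iterands are variants of forcings of Miller \cite{Miller} and Hechler \cite{Hechler}. Two further ingredients are needed. First, side conditions are replaced by sets of permitted stems, which can be projected to any subiteration. Second, we add sets called \emph{decoys}. They resemble members of our mad families closely enough to destroy partitions of size $\lambda\in\Lambda\setminus\Theta$, but they do not destroy the maximality of these families.

We do not treat the case $\aT<\fa$, and we do not know whether the forcing can be made c.c.c.\ over every model of {\sf GCH}.

\begin{question*}
Let $\Theta,\Lambda$ be admissible with the same maximum, $\aleph_1<\min(\Theta)<\min(\Lambda)$ and $\Theta\setminus\min(\Lambda)\subseteq\Lambda$. Are $\spec(\aT)=\Theta$ and $\spec(\fa)=\Lambda$ jointly consistent?
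\end{question*}

\section{Preliminaries}

We identify subsets of $\omega$ with points of $2^\omega$ and write $\oplus$ for interleaving. We use that $\fd\leq\aT$ \cite{Spinas}, and that every Polish space is a disjoint union of at most $\aT$ compact sets \cite{Brian1}.

Write $\PP\lessdot\QQ$ if $\PP$ is a complete subforcing of $\QQ$. A \emph{reduction} of $p\in\QQ$ to $\PP$ is a $q\in\PP$ all of whose extensions in $\PP$ are compatible with $p$. For a $\PP$-generic $G$, the quotient $\QQ/G$ consists of the conditions with a reduction in $G$. These are the conditions which belong to some $\QQ$-generic filter extending $G$. The next lemma is a basic fact about Brendle's notion of correctness.

\begin{lemma}\label{LEM_Correct}
Let $\PP_0\lessdot\PP_1\lessdot\PP_3$ and $\PP_0\lessdot\PP_2\lessdot\PP_3$. Assume that every $p\in\PP_2$ has a reduction to $\PP_1$ which lies in $\PP_0$. Then every reduction of $p\in\PP_2$ to $\PP_0$ is a reduction to $\PP_1$.
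\end{lemma}

\begin{proof}
Let $q$ be a reduction of $p$ to $\PP_0$, and let $r\leq q$ be in $\PP_1$. Choose a reduction $r_0\leq q$ of $r$ to $\PP_0$, then $p'\leq p,r_0$ in $\PP_2$, and then a reduction $p_0\in\PP_0$ of $p'$ to $\PP_1$. Now $p_0$ and $r_0$ are compatible in $\PP_0$, so there is $r'\leq r,p_0$ in $\PP_1$. It is compatible with $p'$.
\end{proof}

A regular cardinal $\sigma$ is \emph{good} if $\kappa^{\aleph_0}<\sigma$ for all $\kappa<\sigma$. We need a standard form of the $\Delta$-system lemma.

\begin{lemma}\label{LEM_Thin}
Let $\sigma$ be good, $j^*<\omega_1$, and let $o^\alpha(j)$ be ordinals for $\alpha<\sigma$ and $j<j^*$. Then on some set of size $\sigma$ each map $\alpha\mapsto o^\alpha(j)$ is constant or strictly increasing.
\end{lemma}

\begin{proof}
For $\alpha$ of cofinality $\omega_1$ let $m^\alpha(j)$ be the least ordinal $\geq o^\alpha(j)$ of the form $o^\beta(i)$ with $\beta<\alpha$, or $\infty$ if there is none. By Fodor's lemma and goodness, $m^\alpha$ and $\{j\mid m^\alpha(j)=o^\alpha(j)\}$ are constant on a stationary set. There, the coordinates $j$ with equality are constant. For any other $j$ and $\alpha<\beta$ in this set we have $o^\alpha(j)<m^\beta(j)$, and so $o^\alpha(j)<o^\beta(j)$.
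\end{proof}

\begin{lemma}\label{LEM_Gap}
Assume {\sf GCH}. If $\Gamma$ is admissible and $\aleph_2\leq\lambda\notin\Gamma$, then there is a good $\sigma\leq\lambda$ with $\Gamma\cap[\sigma,\lambda]=\emptyset$.
\end{lemma}

\begin{proof}
Let $\kappa=\sup(\{\aleph_1\}\cup(\Gamma\cap\lambda))$. If $\kappa=\lambda$, then $\lambda$ is inaccessible by (II), and $\sigma=\lambda$ works. Otherwise $\cof(\kappa)>\omega$ by (II) and (III), and $\sigma=\kappa^+$ works.
\end{proof}

\section{The possible pairs of spectra}

\begin{lemma}\label{LEM_Transfer}
Let $\kappa\in\spec(\fa)$ and let $D\in\{2,\kappa\}$ be discrete. If $D^\omega$ has a partition into $\theta$ non-empty compact sets, then $\kappa\cdot\theta\in\spec(\fa)$.
\end{lemma}

\begin{proof}
First let $O_0\supseteq O_1\supseteq\cdots$ be infinite subsets of $\omega$. We claim that some family of size $\kappa$ is maximal among the almost disjoint families of infinite pseudo-intersections of this sequence. If the sequence is eventually constant modulo finite, take a mad family on a late $O_n$. Otherwise, after passing to a subsequence and making finite changes, the sets $O_n\setminus O_{n+1}$ are infinite and partition $O_0$. Any countably infinite part of a mad family becomes a partition after finite changes. So there is a mad family on $O_0$ of size $\kappa$ containing these differences. Its other members are as claimed.

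Choose infinite sets $N_s$ for $s\in D^{<\omega}$, with $N_\emptyset=\omega$, such that $\langle N_{s\concat i}\mid i\in D\rangle$ is a partition of $N_s$ if $D=2$, and a mad family on $N_s$ if $D=\kappa$. For each piece $C$ of the given partition let $O^C_n=\bigcup_{x\in C}N_{x\restr n}$. This is a finite union. Let $\mathcal A_C$ be given by the claim for this sequence. If $C\neq C'$, then by compactness $O^C_n\cap O^{C'}_n$ is finite for large $n$. So $\bigcup_C\mathcal A_C$ is almost disjoint and has size $\kappa\cdot\theta$.

Let $X\subseteq\omega$ be infinite. There is $x\in D^\omega$ such that all $X\cap N_{x\restr n}$ are infinite. If $x\in C$, then $X$ contains an infinite pseudo-intersection of the $O^C_n$. So $X$ has infinite intersection with a member of $\mathcal A_C$.
\end{proof}

\begin{theorem}\label{THM_ZFC}
\begin{enumerate}[\normalfont(1)]
\item If $\fa\leq\theta\in\spec(\aT)$, then $\theta\in\spec(\fa)$.
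\item Assume that $0^\dagger$ does not exist. If $\lambda\in\spec(\fa)$, $\cof(\lambda)=\omega$ and $\aT\leq\lambda^+$, then $\lambda^+\in\spec(\fa)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) is Lemma~\ref{LEM_Transfer} with $D=2$ and $\kappa=\fa$. For (2) we use a theorem of Brian \cite[Section~4]{Brian2}: if $0^\dagger$ does not exist and $\lambda>\cof(\lambda)=\omega$, then the least size of a partition of the space $\lambda^\omega$ into Polish subspaces is $\lambda^+$. Refine such a partition into compact sets. As $\aT\leq\lambda^+$, it still has size $\lambda^+$, and Lemma~\ref{LEM_Transfer} applies with $D=\kappa=\lambda$.
\end{proof}

\begin{corollary}\label{COR_Classification}
Assume {\sf GCH} and that $0^\dagger$ does not exist. Let $\Theta,\Lambda$ be non-empty sets of uncountable cardinals such that $\aleph_1\in\Theta$, or $\min(\Lambda)\leq\min(\Theta)\leq\aleph_{\omega+1}$, or ${\sf V=L}$ and $\min(\Lambda)=\min(\Theta)$. The following are equivalent:
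\begin{enumerate}[\normalfont(1)]
\item Some c.c.c.\ extension satisfies $\spec(\aT)=\Theta$ and $\spec(\fa)=\Lambda$.
\item $\Theta$ and $\Lambda$ are admissible, $\Theta\subseteq\Lambda$ and $\max(\Theta)=\max(\Lambda)$.
\end{enumerate}
\end{corollary}

\begin{proof}
By the Main Theorem, (2) implies (1). Assume (1). Then $\fa\leq\aT$ in the extension. If $\aleph_1\in\Theta$, this follows from the theorem of Pelayo-G\'omez \cite{Pelayo} that $\fd=\aleph_1$ implies $\fa=\aleph_1$, which we use nowhere else. Set forcing does not add $0^\dagger$. So (2) follows from Theorem~\ref{THM_ZFC} and the facts about (I)--(III) quoted in the introduction.
\end{proof}

The rest of the paper proves the Main Theorem. Section~\ref{SEC_Iteration} attaches a forcing to any graph placed along a template. It adds a partition into closed sets, and a subset of $\omega$ for each vertex, with adjacent vertices getting almost disjoint sets. Section~\ref{SEC_Complete} provides the complete subforcings. Section~\ref{SEC_Template} builds a template with room for copies of names. In Section~\ref{SEC_Proof} we choose the graph and compute both spectra.

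\section{Defining the iteration}\label{SEC_Iteration}

\begin{definition}
A \emph{template} is a non-empty linear order $L$ with a map $\tau$ from the non-empty countable subsets of $L$ to $L$ such that
\begin{enumerate}[(T1)]
\item $\tau(\{\ell\})=\ell$ and $\tau(u\cup v)=\max\{\tau(u),\tau(v)\}$,
\item every countable subset of $L$ is contained in a countable $\tau$-closed set,
\item there are no $u_0\supseteq u_1\supseteq\cdots$ with $\tau(u_0)>\tau(u_1)>\cdots$.
\end{enumerate}
An \emph{embedding} is a map preserving $<$ and $\tau$. If $L$ has a least element $0$, a \emph{frame} is a countable $\tau$-closed set containing $0$.
\end{definition}

A frame $A$ has the maximum $\tau(A)$. Frames are closed under finite unions and intersections, and each $\{0,\ell\}$ is a frame. By (T1), an order preserving map on a union of two frames is an embedding if it is one on each of them. By (T3), the relation ``$A'\subseteq A$ and $\max A'<\max A$'' is well-founded. Recursion on frames refers to this relation.

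\begin{definition}
A \emph{system} consists of a template $L$ with a least element, a graph whose vertices $x$ have \emph{positions} $\pos(x)\in L$, and a set of \emph{marked} ordered pairs of vertices at position $0$. A \emph{support} $a$ consists of a frame $A$ and countably many vertices with positions in $A$. Put $\tp(a)=\max A$. Inclusions, unions and intersections of supports are taken componentwise. An \emph{isomorphism} of supports is an isomorphism of their frames together with a bijection of their vertices which respects positions, adjacency and marking in both directions.
\end{definition}

Fix a system and $\eta\in\{0,\omega_1\}$. Let $\CC=\Fn(\eta,2)$, with generic $g\in2^\eta$. The final forcing will be a product $\PP\times\CC$. The case $\eta=\omega_1$ is only needed to obtain $\fa=\aleph_1<\aT$.

A \emph{stage} is an element $t=(\ell,\rho)$ of $L\times\omega_1$. Stages are ordered lexicographically, and $t+1=(\ell,\rho+1)$. Stage $(\ell,0)$ adds a set $X_x\subseteq\omega$ for each vertex $x$ at position $\ell$. Every other stage $t$ adds a $\CC$-name for a closed, possibly empty, set $T_t\subseteq2^\omega$. The sets $T_t$, and the singletons $\{X_x\oplus X_y\}$ for marked pairs $(x,y)$, are called \emph{cells}.

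Let $a$ be a support with $\tp(a)=\ell$. The next two definitions take place in an extension by the forcing $\PP_t(a)$ of Definition~\ref{DEF_Iteration}, which adds the objects of $a$ before stage $t$. In both, a condition consists of a \emph{stem} and a \emph{promise}.

\begin{definition}\label{DEF_Vertex}
Let $t=(\ell,0)$. Let $F$ be a finite set of vertices of $a$ at position $\ell$, and let $s\subseteq F\times\omega$ be finite. A \emph{step} from $s$ is a set $s\cup(J\times\{k\})$, where $J\subseteq F$ is non-empty and has no edges, and $k$ exceeds all integers occurring in $s$. Let $I_J$ be the ideal generated by the finite sets and the $X_y$ for those $y$ in $a$ with $\pos(y)<\ell$ which have a neighbour in $J$.

A condition of $\QQ_t(a)$ has a stem $(F,s)$ and a promise $S$ such that
\begin{enumerate}[$\bullet$]
\item $s\in S$, and each member of $S$ is reached from $s$ by finitely many steps inside $S$;
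\item for $u\in S$ and $J$ as above, the set of all $k$ such that $u\cup(J\times\{k\})$ is not a step from $u$ lying in $S$ belongs to $I_J$. We call these $k$ \emph{forbidden} at $(u,J)$.
\end{enumerate}
Let $(F',s',S')\leq(F,s,S)$ if $F\subseteq F'$ and $u\cap(F\times\omega)\in S$ for all $u\in S'$. The set $X_x$ consists of all $k$ such that $(x,k)$ occurs in a stem from the generic filter.
\end{definition}

\begin{definition}\label{DEF_Cell}
Let $t=(\ell,\rho)$ with $\rho>0$. A stem is a clopen set $U\subseteq2^\eta\times2^\omega$ which depends only on coordinates below $\rho$ in the first factor. There are countably many stems. Write $U^g\subseteq2^\omega$ for the section at $g$.

A condition of $\QQ_t(a)$ has a stem $U$ and a promise $S$. Here $S$ is a set of stems contained in $U$ which is closed upwards among these stems and contains $U$. Moreover, for each $U'\in S$ the forcing $\CC$ forces:
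\begin{enumerate}[(i)]
\item each cell of $a$ added before $t$ is disjoint from some $W^g$ with $W\in S$, $W\subseteq U'$;
\item there is a finite $Z\subseteq2^\omega$ such that each clopen superset of $Z$ contains some $W^g$ with $W\in S$, $W\subseteq U'$.
\end{enumerate}
Let $(U',S')\leq(U,S)$ if $S'\subseteq S$. The set $T_t$ is the intersection of the $U^g$ for the stems $U$ from the generic filter.
\end{definition}

Stems $(F,s)$ and $(F',s')$ \emph{agree} if $s$ and $s'$ coincide on $(F\cap F')\times\omega$. Clopen stems agree if they are equal. In both forcings every stem has a largest promise, and the following hold.
\begin{enumerate}[(Q1)]
\item If $u$ belongs to the promise of a condition, then this condition has an extension with stem $(F,u)$, respectively $u$.
\item Two conditions with agreeing stems have a common extension with stem $(F\cup F',s\cup s')$, respectively with the common stem.
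\end{enumerate}
For (Q1) keep the part of the promise beyond $u$. For (Q2) in Definition~\ref{DEF_Vertex}, allow all steps whose restrictions to $F$ and $F'$ stay in the two promises. In Definition~\ref{DEF_Cell} intersect the promises. Unions of witnesses then give (i) and (ii).

\begin{definition}\label{DEF_Iteration}
We define $\PP(a)$ by recursion on the frame of $a$. Its conditions are finite functions on stages, and $\PP_t(a)$ consists of those with domain below $t$. Let $\ell=\tp(a)$.
\begin{enumerate}[$\bullet$]
\item $\PP_{(\ell,0)}(a)$ is the union of the $\PP(v)$ for supports $v\subseteq a$ with $\tp(v)<\ell$. It is $\{\emptyset\}$ if $\ell=0$.
\item For $t=(\ell,\rho)$, the forcing $\PP_{t+1}(a)$ consists of all $p$ and $p\cup\{(t,\dot q)\}$ with $p\in\PP_t(a)$. Here $\dot q$ consists of a stem and a nice $\PP_t(a)$-name for a promise, and $\Vdash\dot q\in\QQ_t(a)$. Let $p'\leq p$ if $p'\restr t\leq p\restr t$ and, in case $t\in\dom(p)$, also $t\in\dom(p')$ and $p'\restr t\Vdash p'(t)\leq p(t)$.
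\item At limits $\rho\leq\omega_1$ take unions. Put $\PP(a)=\PP_{(\ell,\omega_1)}(a)$.
\end{enumerate}
\end{definition}

If a name is only forced to be a promise below some $p$, we tacitly replace it by the largest promise outside $p$. The first clause is a direct limit of complete embeddings by Theorem~\ref{THM_Complete}, which is proved along with the recursion. The objects $X_x$ and $T_t$ do not depend on the support in which they are computed, since conditions with a single stage, at most one vertex and the largest promise suffice to compute them. An isomorphism of supports induces an isomorphism of their forcings, compatibly with composition and restriction.

\section{Complete embeddings}\label{SEC_Complete}

\begin{theorem}\label{THM_Complete}
Let $a,c\subseteq b$ be supports, $\ell=\tp(b)$ and $t=(\ell,\rho)$ with $\rho\leq\omega_1$.
\begin{enumerate}[\normalfont(A)]
\item $\PP_t(a)\lessdot\PP_t(b)$.
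\item Every $p\in\PP_t(c)$ has a reduction to $\PP_t(a)$ which lies in $\PP_t(a\cap c)$.
\item Two conditions of $\PP_t(b)$ whose stems agree at all common stages are compatible. Hence, by the $\Delta$-system lemma, $\PP_t(b)$ is Knaster.
\end{enumerate}
\end{theorem}

We use induction on the frame of $b$ and then on $\rho$, for all systems at once. The step from $t$ to $t+1$ will also give:
\begin{enumerate}[(A)]\setcounter{enumi}{3}
\item Let $\tp(a)=\ell$, $p\in\PP_{t+1}(c)$ and $t\in\dom(p)$. Let $q\in\PP_t(a\cap c)$ be a reduction of $p\restr t$ to $\PP_t(a)$. Then $p$ has a reduction $q\cup\{(t,\dot q)\}\in\PP_{t+1}(a\cap c)$ to $\PP_{t+1}(a)$, where the stem of $\dot q$ is the stem of $p(t)$ restricted to $a$.
\end{enumerate}
Restriction to $a$, written $u\restr a$, deletes the vertices outside $a$ and leaves clopen stems unchanged. Note that a reduction of $p\in\PP_t(b)$ to $\PP_t(a)$ stays a reduction to $\PP_{t'}(a)$ for $t'>t$. Indeed, given $r$ below it, amalgamate $r\restr t$ with $p$ and append the rest of $r$. This takes care of limit $\rho$.

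\subsection*{The case $\rho=0$}
Assume $\ell>0$. Finitely many conditions of $\PP_t(b)$ lie in a single $\PP(v)$ with $v\subseteq b$ and $\tp(v)<\ell$. We may choose $v$ so that those from $\PP_t(a)$ lie in $\PP(a\cap v)$. By induction, (C) holds and the inclusion in (A) preserves order and incompatibility.

For (B) let $p\in\PP(c')$ with $c'\subseteq c$ and $\tp(c')<\ell$. Let $q$ be a reduction of $p$ to $\PP(a\cap c')$. Any $r\leq q$ in $\PP_t(a)$ lies in some $\PP(a')$ with $a\cap c'\subseteq a'\subseteq a$ and $\tp(a')<\ell$. By (B) for $a'\cup c'$ and Lemma~\ref{LEM_Correct}, $r$ is compatible with $p$. Finally, (B) with $c=b$ completes (A).

\subsection*{Consequences of the induction hypothesis}
For the next two lemmas assume that the induction has reached $t$. They concern the objects added before $t$, in an extension $V[G_b][g]$ by $\PP_t(b)\times\CC$. Write $G_a=G_b\cap\PP_t(a)$.

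\begin{lemma}\label{LEM_Generic}
\begin{enumerate}[\normalfont(1)]
\item Each $X_x$ is infinite, and $X_x\cap X_y$ is finite if $x,y$ are adjacent.
\item Each $T_{t'}$ is disjoint from all cells added before $t'$.
\item If $\rho=\omega_1$, then the cells of $b$ cover $2^\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (A), we may check (1) and (2) in the smallest support containing the objects concerned. There the last of them is added by an iterand. If $x$ is the only vertex, all forbidden sets are finite, so $X_x$ is infinite. If adjacent vertices $x,y$ are both in $F$, no step adds a common element. If $\pos(y)<\pos(x)$, we can shrink any promise by forbidding $X_y$ whenever $x\in J$. Statement (2) follows by density from (i) and (Q1).

For (3) suppose that $(p,e)$ forces $\dot z$ to lie in no cell. By the c.c.c.\ choose $t'=(\ell,\rho')$ with $0<\rho'<\omega_1$ such that $(p,e)$ and $\dot z$ come from $\PP_{t'}(b)\times\Fn(\eta\cap\rho',2)$. In a $\PP_{t'}(b)$-extension below $p$, let $S$ be the set of stems $W$ with $e\Vdash\dot z\in W^g$. We check (i) and (ii) for $U'\in S$. If $e\not\subseteq g$, then $U'\cap([e]\times2^\omega)\in S$ has empty section. Suppose $e\subseteq g$, and let $O$ be a clopen neighbourhood of $z$. Choose a finite $e'\subseteq g\restr\rho'$ forcing $\dot z\in O$. Then $U'\setminus([e']\times(2^\omega\setminus O))$ lies in $S$, and its section is contained in $O$. This gives (ii) with $Z=\{z\}$. It gives (i) as well, because cells are closed and miss $z$. Adding $(2^\eta\times2^\omega,S)$ to $p$ at stage $t'$ forces, together with $e$, that $\dot z\in T_{t'}$. This is a contradiction.
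\end{proof}

\begin{lemma}\label{LEM_Avoid}
Let $a\subseteq b$ and $\tp(a)=\ell$.
\begin{enumerate}[\normalfont(1)]
\item If $Y$ is a finite set of vertices of $b$ outside $a$, then no infinite set in $V[G_a]$ is almost contained in $\bigcup_{y\in Y}X_y$.
\item A cell of $b$ whose stage or marked pair does not belong to $a$ contains no point of $V[G_a][g]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that $a$ is $b$ with $Y$ removed. Suppose $p$ forces the $\PP_t(a)$-name $\dot X$ to be a counterexample. Form a new system from $b$ by adding a copy $Y'$ of $Y$, so that $a\cup Y'$ is isomorphic to $b$ over $a$. Join every vertex of $Y$ to every vertex of $Y'$. The frame is unchanged, so the induction hypothesis applies. By (C), $p$ is compatible with its copy. A common extension forces $\dot X$ to be almost contained in both $\bigcup_{y\in Y}X_y$ and $\bigcup_{y\in Y'}X_y$. This contradicts Lemma~\ref{LEM_Generic}(1).

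(2) For marked pairs use (1) and $V[G_b]\cap V[G_a][g]=V[G_a]$. Now let $T=T_{t'}$, where the first coordinate of $t'$ is outside the frame of $a$ and hence below $\ell$. Suppose that $(p,e)\Vdash\dot z\in T$ for a $\PP_t(a)\times\CC$-name $\dot z$. Split $p$ into $p^-=p\restr(\ell,0)$ and the rest $p^+$. Choose $v\subseteq b$ with $\tp(v)<\ell$ such that $p^-\in\PP(v)$ and $T$ is a cell of $v$.

Let $H$ be generic for $\PP(a\cap v)\times\CC$ with $(p^-,e)\in(\PP(v)\times\CC)/H$. By Lemma~\ref{LEM_Generic} for $a\cap v$ and for $v$, every real of $V[H]$ lies in a cell of $a\cap v$, and so the quotient forces it out of $T$. Thus each such real has a clopen neighbourhood which some extension of $(p^-,e)$ in the quotient forces to miss $T$. By compactness in $V[H]$ we find clopen sets $O_1,\dots,O_n$ covering $2^\omega$, conditions $p_1,\dots,p_n\leq p^-$ in $\PP(v)$, and $(q,e')\in H$ with $e'\leq e$, such that $q$ is a reduction of each $p_i$ and
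\[
(p_i,e')\Vdash T\cap O_i=\emptyset .
\]
By the case $\rho=0$, the condition $q$ is a reduction of each $p_i$ to $\PP_{(\ell,0)}(a)$. Go through the finitely many stages of $p^+$ in increasing order. At each of them, (D) with $c=b$ extends the common reduction found so far in $n$ ways with the same stem, and (Q2) merges these. We obtain a common reduction $q^*\in\PP_t(a)$ of all $p_i\cup p^+$. Some extension of $(q^*,e')$ in $\PP_t(a)\times\CC$ forces $\dot z\in O_i$ for some $i$. It is compatible with $(p_i\cup p^+,e')\leq(p,e)$, a contradiction.
\end{proof}

\subsection*{The step from $t$ to $t+1$}
Statement (C) follows from (Q2). If $\tp(a)<\ell$, then $\PP_{t+1}(a)=\PP_t(a)$, and any reduction of $p\restr t$ is one of $p$. So assume $\tp(a)=\ell$.

First we show $\QQ_t(a)\subseteq\QQ_t(b)$. For $\rho=0$ this holds as the ideals $I_J$ only grow. For $\rho>0$ we must check (i) for the new cells. The finite set $Z$ from (ii) lies in $V[G_a][g]$, so it misses each new cell by Lemma~\ref{LEM_Avoid}(2). Apply (ii) to a clopen superset of $Z$ which misses this cell. Thus $\PP_{t+1}(a)$ is a suborder of $\PP_{t+1}(b)$.

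Next let $q_1,q_2\in\PP_{t+1}(a)$ have a common extension $r\in\PP_{t+1}(b)$. We may assume that $t$ is in both domains. The stem of $r(t)$ restricts to two agreeing stems, which $r\restr t$ forces into the promises of $q_1(t)$ and $q_2(t)$. By (A), some common extension of $q_1\restr t$ and $q_2\restr t$ in $\PP_t(a)$ forces the same. By (Q1) and (Q2), $q_1$ and $q_2$ are compatible in $\PP_{t+1}(a)$.

It remains to prove (D), which gives (B) and hence (A). Let $\dot S$ be the promise of $p(t)$. For a $\PP_t(a\cap c)$-generic $G$ containing $q$ put
\[
S_0=\{u\restr a\mid\text{some }p'\leq p\restr t\text{ in }\PP_t(c)/G\text{ forces }u\in\dot S\}.
\]
We claim that $S_0$ is a promise in $\QQ_t(a\cap c)$ for the restricted stem. The closure conditions are inherited from $\dot S$. Let $u\restr a\in S_0$ be witnessed by $p'$. Extend $G$ to a $\PP_t(b)$-generic $G_b$ containing $p'$, and let $S$ be the value of $\dot S$. All members of $S$ restrict to members of $S_0$.

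Let $\rho=0$, and let $X\in V[G]$ be the set forbidden by $S_0$ at $(u\restr a,J)$. It is contained in the set forbidden by $S$ at $(u,J)$. So it is almost covered by finitely many $X_y$, where the $y$ are earlier neighbours of $J$ in $c$. Remove from $X$ those $X_y$ with $y$ in $a$. What remains lies in $V[G]$ and is finite by Lemma~\ref{LEM_Avoid}(1). Hence $X$ lies in the ideal $I_J$ of $a\cap c$.

Let $\rho>0$, and let $g$ be $\CC$-generic over $V[G_b]$. As $S\subseteq S_0$, the set $S_0$ satisfies (i) at $u$ for the cells of $a\cap c$. It also satisfies (ii) at $u$ in $V[G_b][g]$. Statement (ii) is $\Sigma^1_1$ in a countable set of clopen sets from $V[G][g]$, so it holds in $V[G][g]$. Since $g$ may be chosen to extend any condition, both statements are forced over $V[G]$. This proves the claim.

Let $\dot q$ name this condition, and let $r\leq q\cup\{(t,\dot q)\}$ be in $\PP_{t+1}(a)$. Take a $\PP_t(a)$-generic filter containing $r\restr t$, and let $G$ be its trace on $\PP_t(a\cap c)$. There are $u$ and $p'$ as in the definition of $S_0$ such that the stem given by $u$ agrees with the stem of $r(t)$. By (B) at $t$ and Lemma~\ref{LEM_Correct}, $p'$ is compatible with $r\restr t$. By (Q1) and (Q2), $p$ is compatible with $r$. This completes the proof of Theorem~\ref{THM_Complete}.\qed

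\medskip
Let $\PP$ be the union of all $\PP(a)$. For a $\PP$-generic $G$ write $G_a=G\cap\PP(a)$.

\begin{corollary}\label{COR_Forcing}
The forcing $\PP\times\CC$ is c.c.c., and $\PP(a)\lessdot\PP$ for every support $a$. Each nice name for a real is a $\PP(a)\times\CC$-name for some $a$. Under {\sf CH} we have $|\PP(a)|\leq\aleph_1$. In $V[G][g]$:
\begin{enumerate}[\normalfont(1)]
\item The non-empty cells partition $2^\omega$, and distinct vertices have distinct sets.
\item Let $\pos(x)>\tp(a)$. Then the enumeration of $X_x$ dominates $\omega^\omega\cap V[G_a]$. Further, $X_x$ has infinite intersection with every $X\subseteq\omega$ in $V[G_a][g]$ which is not almost covered by finitely many $X_y$ with $y$ a neighbour of $x$ in $a$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first statements follow from Theorem~\ref{THM_Complete} and (T2), and the size is computed by induction. Statement (1) follows from Lemmas~\ref{LEM_Generic} and~\ref{LEM_Avoid}(1). For (2) add $x$ and its position to $a$. The forcing before stage $(\pos(x),0)$ is then $\PP(a)$. At that stage we may forbid any finite set at each member of a promise, which gives domination. Also, $X$ is not almost contained in a forbidden set, so every stem can be extended by a large element of $X$.
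\end{proof}

\section{A template with room for copies}\label{SEC_Template}

This section is only needed if $\aleph_1\notin\Theta$. Put $\theta_0=\min(\Theta)$ and $\mu=\min(\Lambda\setminus\{\aleph_1\})$, so that $\aleph_2\leq\mu\leq\theta_0$. We will insert a long block at each limit point of the template. The following functions specify the lengths of these blocks.

\begin{definition}
Let $\kappa\in\{\omega_1,\omega_2\}$ and let $\theta>\kappa$ be a cardinal. Let $f$ map $\theta$ to the infinite regular cardinals $\leq\theta$, and put $f(\delta)=\theta^+$ for $\delta\geq\theta$. We call $f$ a \emph{$(\theta,\kappa)$-gauge} if for each cardinal $\lambda\in(\kappa,\theta)$ there is a good $\sigma_\lambda\leq\lambda$ with the following property. For any countably many normal functions $\varphi_j$ on $\sigma_\lambda$ there is $\xi<\sigma_\lambda$ of cofinality $\kappa$ with $f(\varphi_j(\xi))>\lambda$ for all $j$.
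\end{definition}

\begin{lemma}\label{LEM_Gauge}
Assume {\sf GCH}. A $(\theta,\kappa)$-gauge exists if $\theta$ is regular, if $\cof(\theta)=\omega$, or if ${\sf V=L}$. If $\theta$ is singular and $\sigma$ is good with $\kappa,\cof(\theta)<\sigma<\theta$, then forcing with the partial functions $\theta\to\cof(\theta)$ of size ${<}\sigma$ adds one.
\end{lemma}

\begin{proof}
If $\theta$ is regular, let $f$ be constantly $\theta$ below $\theta$, and let $\sigma_\lambda=\kappa^+$. If $\cof(\theta)=\omega$, we follow the idea of \cite{Brendle2}. Choose good cardinals $\kappa^+=\nu_0<\nu_1<\cdots$ cofinal in $\theta$. Put $f(\delta)=\nu_{n+1}$ for the least $n$ with $\delta<\nu_n$. For $\nu_n\leq\lambda<\nu_{n+1}$ take $\sigma_\lambda=\nu_n$. As $\varphi_j(\xi)\geq\xi$, every large $\xi<\nu_n$ of cofinality $\kappa$ works.

For the other cases fix $\sigma$ as in the statement, and increasing regular cardinals $\nu_i>\sigma$, $i<\cof(\theta)$, cofinal in $\theta$. We look for $c:\theta\to\cof(\theta)$ with this property: given $i$ and countably many normal $\varphi_j$ on $\sigma$, there is $\xi$ of cofinality $\kappa$ with $c(\varphi_j(\xi))=i$ whenever $\varphi_j(\xi)<\theta$. Then $f(\delta)=\nu_{c(\delta)}$ is a gauge, with $\sigma_\lambda=\sigma$ for $\lambda\geq\sigma$ and $\sigma_\lambda=\kappa^+$ otherwise.

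The generic function has this property. First decide the suprema $\delta_j$ of the $\varphi_j$, which have cofinality $\sigma$. Build decreasing conditions $p_n$ and increasing $\xi_n$ for $n<\kappa$, such that $p_{n+1}$ decides each $\varphi_j(\xi_n)$ to be above $\dom(p_n)\cap\delta_j$. For $\xi=\sup_n\xi_n$, the union of the $p_n$ decides all $\varphi_j(\xi)$ and is undefined at these points. Give them the value $i$.

If ${\sf V=L}$, we use Jensen's global square \cite{Jensen}. It assigns to each singular limit ordinal $\delta$ a club $C_\delta\subseteq\delta$ of order type ${<}\delta$, such that each limit point $\gamma<\delta$ of $C_\delta$ is singular and satisfies $C_\gamma=C_\delta\cap\gamma$. Put $d(\delta)=\delta$ for $\delta<\sigma$, $d(\delta)=d(\otp C_\delta)$ for singular limit $\delta>\sigma$, and $d(\delta)=0$ otherwise. We claim that for each normal $\varphi$ on $\sigma$ we have $d(\varphi(\xi))=\xi$ on a club. Use induction on $\delta=\sup\varphi$. The case $\delta=\sigma$ is clear. Otherwise take a normal $\psi$ on $\sigma$ cofinal in $\otp C_\delta$. For club many $\xi$, the ordinal $\varphi(\xi)>\sigma$ is a limit point of $C_\delta$ with $\otp(C_\delta\cap\varphi(\xi))=\psi(\xi)$, so that $d(\varphi(\xi))=d(\psi(\xi))$. This proves the claim. Now partition $\sigma$ into sets $S_i$, $i<\cof(\theta)$, each containing stationarily many points of cofinality $\kappa$. Let $c(\delta)=i$ if $d(\delta)\in S_i$.
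\end{proof}

If $\mu\in\{\aleph_2,\theta_0\}$, let $f$ be a $(\theta_0,\omega_1)$-gauge. Otherwise let $f$ agree with a $(\theta_0,\omega_2)$-gauge at ordinals of cofinality $\omega_2$, and with a $(\mu,\omega_1)$-gauge elsewhere. Then $f(\delta)\leq\theta_0$ for $\delta<\theta_0$, and:
\begin{itemize}
\item[$(*)$] For each cardinal $\lambda\in[\aleph_2,\theta_0)$ there is a good $\sigma_\lambda\leq\lambda$ such that, for any countably many normal $\varphi_j$ on $\sigma_\lambda$, some $\xi<\sigma_\lambda$ of uncountable cofinality satisfies $f(\varphi_j(\xi))>\lambda$ for all $j$. Moreover, $f(\varphi_j(\xi))\leq\mu$ if $\lambda<\mu$ and $\varphi_j(\xi)<\mu$.
\end{itemize}

In cases (b) and (c) of the Main Theorem, $f$ exists in the ground model. Otherwise we first force the missing gauges. If two are missing, we start with the one for $\mu$, whose forcing has size at most $\mu^+$. For the second we take $\sigma>\mu^+$, so that $2^{<\sigma}=\sigma$ still holds and the first gauge is preserved. This preparation preserves cofinalities and adds no countable sequences. From now on {\sf GCH} is only used through the values of the powers $\kappa^{\aleph_0}$, which are unchanged. So we may take the prepared model as our ground model.

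\subsection*{The template}
We use three constructions. In each, (T1)--(T3) are checked directly.
\begin{enumerate}[$\bullet$]
\item A successor ordinal, or an ordinal of uncountable cofinality, with $\tau=\sup$.
\item A linear order with a greatest element, where $\tau(u)$ is $\max u$ for finite $u$ and the greatest element for infinite $u$. We call this template \emph{finitary}.
\item The ordered sum $\sum_{k\in K}L_k$ of templates along a template $K$. We require $L_k$ to have a least element whenever $k=\tau(w)$ for some $w\not\ni k$. Given $u$, let $k$ be $\tau$ of its projection to $K$, and let $u_k$ be its section at $k$. Put $\tau(u)=(k,\tau(u_k))$, reading $\tau(\emptyset)$ as $\min L_k$. If all $L_k$ equal $M$, we write $K\times M$.
\end{enumerate}

For $\gamma<\omega_2$ of cofinality $\omega_1$, let $K_\gamma$ be the set of all sequences $\langle\delta_0,\dots,\delta_n\rangle$ with $\delta_0=\gamma$ and $\delta_{i+1}<f(\delta_i)$. For other $\gamma<\omega_2$ let $K_\gamma=\{\langle\gamma\rangle\}$. Compare two sequences at the first place where they differ, reading a missing entry as $-1$. Use the usual order at even places and its reverse at odd places. Then $\langle\gamma\rangle$ is the greatest element of $K_\gamma$. Make $K_\gamma$ finitary and put $K=\sum_{\gamma<\omega_2}K_\gamma$. If $\cof(\gamma)=\omega_1$, the extensions of a member of $K_\gamma$ by finite ordinals contain a copy of the rationals, as every such cone contains three disjoint convex subcones.

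Let $R$ be the finitary template on the rationals in $[0,1]$. For $\zeta<\omega_1$ define recursively $B_\zeta=(\omega_1\times R)\times B_{<\zeta}$, where $B_{<\zeta}$ is the sum along $\zeta+1$ of the $B_\xi$, $\xi<\zeta$, and one final point. Put
\[
B=\sum_{\zeta<\omega_1}B_\zeta,\qquad L=K\times B .
\]
The \emph{level} of $(k,z)\in L$ is the first entry of $k$. Let $L_\mu$ consist of those $(k,z)$ for which all entries of $k$ are below $\mu$. Then $|B|=\aleph_1$, $|L|\leq\theta_0$ and $|L_\mu|\leq\mu$. Further, $L$ has a least element and cofinality $\omega_2$, and $L_\mu$ is cofinal in $L$.

\begin{lemma}\label{LEM_Universal}
Every countable $\tau$-closed subset of $L$ embeds into $B$.
\end{lemma}

\begin{proof}
View $B_{<\zeta}$ as an initial segment of $B$. The given set lies in $E\times B_{<\zeta}$ for some $\zeta$ and some countable $\tau$-closed $E\subseteq K$. So it suffices to embed $E$ into $\omega_1\times R$. Collapse the closed set of first entries to a countable ordinal. If $K_\gamma$ is a single point, send it to $0\in R$. Otherwise send $\langle\gamma\rangle$ to $1$, and the rest of $E\cap K_\gamma$ into $(0,1)$ in an order preserving way.
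\end{proof}

A sequence of frames $A^\alpha=E^\alpha\times N$, $\alpha<\sigma$, is \emph{homogeneous} if the following holds. The ordinals occurring in $E^\alpha$ have increasing enumerations $\langle o^\alpha(j)\mid j<j^*\rangle$ of a common length. Each $\alpha\mapsto o^\alpha(j)$ is constant or strictly increasing, and whether $o^\alpha(j)<\mu$ does not depend on $\alpha$. Finally, replacing $o^\alpha(j)$ by $o^{\alpha'}(j)$ carries $E^\alpha$ onto $E^{\alpha'}$.

These substitutions are isomorphisms of frames, since the sets of levels are closed. A \emph{thread} is a sequence $x=\langle x^\alpha\mid\alpha<\sigma\rangle$ of corresponding elements. A thread is constant or injective, and in the latter case we call it \emph{moving}. If $\sigma$ is good, then by {\sf CH} and Lemma~\ref{LEM_Thin} any $\sigma$ products of a frame of $K$ with a frame of $B$ have a homogeneous subsequence of length $\sigma$.

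\begin{lemma}\label{LEM_Limit}
Let $\aleph_2\leq\lambda\neq\theta_0$ and $Y\subseteq L$ with $|Y|\leq\lambda$. Let $\langle A^\alpha\mid\alpha<\sigma\rangle$ be a homogeneous sequence of subsets of $Y$, with $\sigma$ good. Assume $\sigma>\theta_0$ if $\lambda>\theta_0$, and $\sigma\geq\sigma_\lambda$ otherwise. Then there are $\xi<\sigma$ of uncountable cofinality and a point $x^*\in L$ for each thread $x$ such that:
\begin{enumerate}[\normalfont(1)]
\item $x^\alpha\mapsto x^*$ is an isomorphism of $A^\alpha$ onto a frame $A^*$ and fixes constant threads;
\item for $y\in Y$ and all large $\alpha<\xi$, the points $x^\alpha$ and $x^*$ compare with $y$ in the same way;
\item if $\lambda<\mu$ and $x^\alpha\in L_\mu$, then $x^*\in L_\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\lambda>\theta_0$, all threads are constant and we take $\xi=\omega_1$. Otherwise apply $(*)$ to the functions $\varphi_j(\xi)=\sup_{\alpha<\xi}(o^\alpha(j)+1)$ for the increasing coordinates $j$. Put $\delta_j=\varphi_j(\xi)$, so $\delta_j\leq o^\xi(j)$. As $f(\delta_j)>\lambda$ is regular, we can choose $\varepsilon(\delta_j)<f(\delta_j)$ above all ordinals below $f(\delta_j)$ which occur in $Y$ or among the $\delta_i$.

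The $K$-part of a moving thread has the form $w\concat o^\alpha(j)\concat\cdots$, with $w$ constant and $j$ increasing. Call $v=w\concat\delta_j\in K$ its \emph{anchor}. We treat all threads with anchor $v$ together.
\begin{enumerate}[$\bullet$]
\item Let $w\neq\emptyset$. Map their $K$-parts, preserving order, to extensions of $v\concat\varepsilon(\delta_j)$ by finite ordinals. Keep their $B$-parts.
\item Let $w=\emptyset$. Then $\cof(\delta_j)=\omega_1$. These are the threads whose levels converge to $\delta_j$ from below, so their values at $\alpha$ form a $\tau$-closed set. Embed this set into $\{v\concat\varepsilon(\delta_j)\}\times B$ by Lemma~\ref{LEM_Universal}.
\end{enumerate}
Statement (3) follows from $\delta_j\leq o^\xi(j)$ and the last part of $(*)$.

For (2) let $x$ have anchor $v=w\concat\delta_j$, and let $k$ be the $K$-part of $y$. Suppose first that $k$ does not extend $v$. Then for large $\alpha$ both $x^\alpha$ and $x^*$ first differ from $k$ at the same place and in the same direction as $v$ does. Now suppose that $k$ extends $v$. Then $x^\alpha$ first differs from $k$ at place $|w|$, by a smaller entry, and $x^*$ first differs from $k$ at place $|w|+1$, by a larger entry. As the order alternates, the outcome is the same.

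Next we compare two threads $x,x'$. If one is constant, use (2). If they have the same anchor, their order is preserved by construction. If neither anchor extends the other, then for large $\alpha$ both comparisons are decided as for the anchors. If the anchor $v=w\concat\delta_j$ of $x$ is a proper initial segment of the anchor of $x'$, then $x'^{\alpha}$ and $x'^{*}$ both continue $v$ by an entry below $\varepsilon(\delta_j)$, and the second case of the argument for (2) applies. So the map preserves order.

It remains to consider $\tau$. Group the threads into \emph{classes}: one for each constant level, and one for each anchor of length one. The classes are convex and well-ordered. On each class $\tau$ is preserved. For a constant level $\gamma$ this holds because $K_\gamma$ is finitary and only $\langle\gamma\rangle$ is sent to $\langle\gamma\rangle$. Every set of threads is a finite union of sets which lie in one class or meet no last class. By (T1) it suffices to treat a non-empty set $u$ of the second kind.

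The image of a class $C$ has a single level $\gamma_C$, and at most two classes share this level. For all large $\alpha<\xi$ and all classes $C<C'$, the levels of $C$ at $\alpha$ are at most $\gamma_C$, and those of $C'$ are at least $\gamma_C$. So the levels of $u$ at $\alpha$ and the levels of its image have the same supremum $\gamma$, and neither attains it. Hence $\tau$ takes the value $(\langle\gamma\rangle,\min B)$ on both sets. The thread of this point is constant, so it is fixed. As all $A^\alpha$ are isomorphic, (1) holds for every $\alpha$.
\end{proof}

\section{Proof of the Main Theorem}\label{SEC_Proof}

Let $\chi=\max(\Theta)$ and $\theta_0=\min(\Theta)$. We distinguish two cases throughout.
\begin{description}
\item[Case 1] $\aleph_1\in\Theta$. Let $L=\omega_1$, $\Lambda'=\Lambda$ and $\eta=0$.
\item[Case 2] $\aleph_1\notin\Theta$. Let $L$ be as in Section~\ref{SEC_Template} and $\Lambda'=\Lambda\setminus\{\aleph_1\}$. Let $\eta=\omega_1$ if $\aleph_1\in\Lambda$, and $\eta=0$ otherwise.
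\end{description}

\subsection*{The graph}
We fix \emph{labels} of five kinds. Each has at most two \emph{parents}.
\begin{enumerate}[$\bullet$]
\item For each $\theta\in\Theta$ there are $\chi$ \emph{hubs}, each the parent of $\theta$ \emph{spokes}.
\item For each $\lambda\in\Lambda'$ there are $\chi$ \emph{families}, each the parent of $\lambda$ \emph{primary columns}.
\item Recursively in $\omega$ steps, for any one or two columns of the same family there are $\chi$ \emph{secondary columns} of this family with exactly these parents.
\end{enumerate}
There are $\chi$ labels, and each has finitely many ancestors. Hubs and spokes are isolated vertices at position $0$. The marked pairs consist of a hub and one of its spokes. The other vertices are called \emph{members} if their column is primary and \emph{decoys} if it is secondary. There are no edges between different families.

In Case 1 these vertices are the pairs $(c,\ell)$, where $c$ is a column and $\ell\in L$ is the position. Two distinct vertices of one family are adjacent unless the column of one is a proper ancestor of the column of the other.

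In Case 2 the members are the pairs $x=(c,\ell)$ with $c$ primary and $\ell\in L_\mu$, and we put $H(x)=[\ell,\infty)$. The decoys are the tuples $x=(c,\ell,h,m,h')$ with $c$ secondary and $\ell\leq h\leq m\leq h'$ in $L$, and we put $H(x)=[\ell,h]\cup[m,h']$. The position is $\ell$. Two distinct vertices $x,y$ of one family with $\pos(x)\leq\pos(y)$ are adjacent if and only if $\pos(y)\in H(x)$.

So every vertex is a label followed by a finite tuple from $L$. For a frame $A$ and a countable set $D$ of labels closed under parents, let $a(A,D)$ be the support with frame $A$ and all vertices formed from $D$ and $A$. Every support is contained in one of these. We force with the c.c.c.\ poset $\PP\times\CC$ of this system. It has size $\chi=\chi^{\aleph_0}$, so it forces $\fc\leq\chi$.

\begin{lemma}\label{LEM_Include}
In the extension, $\Theta\subseteq\spec(\aT)$ and $\Lambda\subseteq\spec(\fa)$. Further, $\aleph_1\in\spec(\aT)$ only if $\aleph_1\in\Theta$, and $\aleph_1\in\spec(\fa)$ only if $\aleph_1\in\Lambda$.
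\end{lemma}

\begin{proof}
Let $x$ be a hub with $\theta$ spokes. By Corollary~\ref{COR_Forcing}(1), the cells partition the Cantor set $\{X_x\oplus z\mid z\in2^\omega\}$. This set contains exactly $\theta$ of the marked singletons, and there are at most $\theta_0\leq\theta$ other cells. So $\theta\in\spec(\aT)$.

Fix a family with $\lambda\in\Lambda'$ primary columns. It has $\lambda$ members. They are pairwise adjacent, so their sets are infinite and almost disjoint. Suppose that an infinite $X$ is almost disjoint from all of them. Choose $a=a(A,D)$ with $X\in V[G_a][g]$. By Corollary~\ref{COR_Forcing}(2) it suffices to find a member $x$ above $\tp(a)$ such that $X$ is not almost covered by the sets of finitely many neighbours of $x$ in $a$. In Case 2 any member above $\tp(a)$ works, as all its neighbours in $a$ are members. In Case 1 take a non-principal ultrafilter containing $X$. The vertices of the family whose sets lie in it are decoys and pairwise non-adjacent. So their columns are linearly ordered by ancestry, and some primary column $c$ is an ancestor of them all. Let $x=(c,\ell)$ with $\ell>\tp(a)$. No neighbour of $x$ has its set in the ultrafilter, so $x$ works. Hence $\Lambda'\subseteq\spec(\fa)$.

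It remains to treat $\aleph_1$ in Case 2. Any $\aleph_1$ supports are bounded in $L$, so $\PP$ forces $\fb\geq\aleph_2$ by Corollary~\ref{COR_Forcing}(2). If $\aleph_1\notin\Lambda$, then $\CC$ is trivial and $\fa,\aT\geq\fb\geq\aleph_2$. Otherwise $\CC$ adds $\aleph_1$ Cohen reals. It is well known that this forces $\fa=\aleph_1$ and does not decrease $\fd$. So $\aT\geq\fd\geq\aleph_2$.
\end{proof}

\subsection*{Copying names}
Let $\Gamma\in\{\Theta,\Lambda\}$, and let $\aleph_2\leq\lambda<\chi$ with $\lambda\notin\Gamma$. Let $p\in\PP\times\CC$, and let $\dot y_\beta$, $\beta<\lambda$, be nice names for reals. Choose supports $a_\beta=a(A_\beta,D_\beta)$ for the $\dot y_\beta$ which all contain a fixed support for $p$. We take $D_\beta$ infinite and, in Case 2, $A_\beta$ a product of frames. Put $Y=\bigcup_\beta A_\beta$. Call a label \emph{new} if it lies in no $D_\beta$.

By Lemma~\ref{LEM_Gap} fix a good $\sigma\leq\lambda$ with $\Gamma\cap[\sigma,\lambda]=\emptyset$, and with $\sigma\geq\sigma_\lambda$ if $\lambda<\theta_0$. Note that $\sigma>\theta_0$ if $\lambda>\theta_0$. Using {\sf CH}, Lemma~\ref{LEM_Thin} and $|\PP(a)|\leq\aleph_1$, pass to a subsequence $a^\alpha=a(A^\alpha,D^\alpha)$, $\dot y^\alpha$, for $\alpha<\sigma$, such that:
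\begin{enumerate}[$\bullet$]
\item the $A^\alpha$ are all equal in Case 1, and homogeneous in Case 2;
\item $D^\alpha=\{d^\alpha(n)\mid n<\omega\}$, each $\alpha\mapsto d^\alpha(n)$ is constant or injective, and the maps $d^\alpha(n)\mapsto d^{\alpha'}(n)$ are bijections preserving kinds and parents;
\item the resulting isomorphisms $a^\alpha\to a^{\alpha'}$ send $\dot y^\alpha$ to $\dot y^{\alpha'}$.
\end{enumerate}
So we may speak of constant and moving threads of labels and of vertices, too. The support of $p$ lies on constant threads. In Case 2 take $\xi$ and $A^*$ from Lemma~\ref{LEM_Limit}. In Case 1 let $\xi=\omega_1$ and $A^*=A^\alpha$.

A \emph{copy} is a support $a^*$ with frame $A^*$, together with isomorphisms $\pi^\alpha:a^\alpha\to a^*$ which are constant along threads and fix constant threads. The name $\dot y^*=\pi^\alpha(\dot y^\alpha)$ does not depend on $\alpha$. The copy is \emph{faithful to $\beta$} if for all large $\alpha<\xi$ the union of $\pi^\alpha$ and the identity on $a_\beta$ is an isomorphism $a^\alpha\cup a_\beta\to a^*\cup a_\beta$. Such an isomorphism fixes $p$ and $\dot y_\beta$. So Corollary~\ref{COR_Forcing} and absoluteness give the following for every Borel relation $\mathcal R$.
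\begin{itemize}
\item[$(\dagger)$] If $p\Vdash\mathcal R(\dot y_{\beta'},\dot y_\beta)$ for all $\beta'\neq\beta$ and $a^*$ is faithful to $\beta$, then $p\Vdash\mathcal R(\dot y^*,\dot y_\beta)$.
\end{itemize}

Labels are copied by recursion on their ancestry. A constant label is kept. A moving label is sent to a new label of the same kind whose parents are the copies of its parents, and different threads get different labels. Let us see when this is possible. If some parent moves, its copy is new, and so are its infinitely many children. If all parents are constant, then at least $\sigma$ labels have this kind and these parents. Their number belongs to $\Theta$, or to $\Lambda$ in the case of primary columns. If it belongs to $\Gamma$, then it exceeds $\lambda$, and there are enough new labels. So the only possible obstacle is a moving primary column of a constant family when $\Gamma=\Theta$.

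\begin{lemma}\label{LEM_Mad}
If $\aleph_2\leq\lambda<\chi$ and $\lambda\notin\Lambda$, then $\lambda\notin\spec(\fa)$ in the extension.
\end{lemma}

\begin{proof}
Let $p$ force that the $\dot y_\beta$ are infinite and pairwise almost disjoint, and take $\Gamma=\Lambda$. Copy each vertex by copying its label and sending its tuple to $A^*$. In Case 2 we must check that positions in $L_\mu$ stay in $L_\mu$. For $\lambda<\mu$ this is Lemma~\ref{LEM_Limit}(3). For $\lambda>\mu$ we have $\sigma>\mu$, so all threads in $L_\mu$ are constant.

Fix $\beta$. As $\cof(\xi)>\omega$, for all large $\alpha<\xi$ the moving labels avoid $D_\beta$, and the map $A^\alpha\cup A_\beta\to A^*\cup A_\beta$ preserves order by Lemma~\ref{LEM_Limit}(2). It is therefore an isomorphism of frames. Adjacency and marking are defined from kinds, parents and the order of $L$. Hence we have a copy which is faithful to every $\beta$. By $(\dagger)$, $p$ forces that $\dot y^*$ is infinite and almost disjoint from all $\dot y_\beta$.
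\end{proof}

For $\lambda\in\Lambda\setminus\Theta$ there need not be a copy faithful to all $\beta$. We use $\aleph_2$ many copies made of decoys instead, and then merge two of them.

\begin{lemma}\label{LEM_Partition}
If $\aleph_2\leq\lambda<\chi$ and $\lambda\notin\Theta$, then $\lambda\notin\spec(\aT)$ in the extension.
\end{lemma}

\begin{proof}
Suppose $p$ forces that the $\dot y_\beta$ are non-empty pruned trees whose sets of branches $[\dot y_\beta]$ partition $2^\omega$. Take $\Gamma=\Theta$. We define countable sets $N_\beta\subseteq\omega_2$, and copies $a^*(\zeta,\gamma,\zeta')$ for all sufficiently large $\zeta\leq\gamma\leq\zeta'<\omega_2$.

In Case 1 consider the countably many constant families $\Phi$ with a moving primary column. Each has at least $\sigma\geq\aleph_2$ primary columns. Choose distinct ones $c_\zeta(\Phi)$, $\zeta<\omega_2$, none of which is a constant label. Send each moving primary column of $\Phi$ to a new secondary column with parents $c_\zeta(\Phi)$ and $c_{\zeta'}(\Phi)$. Copy the other labels as before, and keep all positions. The only change in the ancestry of columns is that $c_\zeta(\Phi)$ and $c_{\zeta'}(\Phi)$ appear as additional ancestors. They are not part of the copy. Let $N_\beta$ be the set of $\zeta$ with $c_\zeta(\Phi)\in D_\beta$ for some $\Phi$.

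In Case 2 let $h_\zeta=(\langle\zeta\rangle,\min B)$, and take $\zeta$ so large that $h_\zeta$ lies above $A^*$. Copy hubs, spokes and families as before. Give each moving member or decoy a new secondary column $c'$ of its own, in the copy of its family. Send the tuple of a decoy to $A^*$. Send a moving member whose position has the copy $\ell^*$ to the decoy $(c',\ell^*,h_\zeta,h_\gamma,h_{\zeta'})$. So the only change is that $[\ell^*,\infty)$ is replaced by $[\ell^*,h_\zeta]\cup[h_\gamma,h_{\zeta'}]$. Let $N_\beta$ be the set of levels of $A_\beta$.

Write $a^*(\zeta)=a^*(\zeta,\zeta,\zeta)$. Any two copies are canonically isomorphic. Call them \emph{equivalent over $\beta$} if this isomorphism, extended by the identity on $a_\beta$, is an isomorphism between their unions with $a_\beta$. From the descriptions of the changes and the argument for Lemma~\ref{LEM_Mad} we get in both cases:
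\begin{enumerate}[(1)]
\item If $N_\beta\subseteq\zeta$, then $a^*(\zeta)$ is faithful to $\beta$.
\item If $N_\beta\subseteq\gamma$, then $a^*(\zeta)$ and $a^*(\zeta,\gamma,\zeta')$ are equivalent over $\beta$.
\item If $N_\beta\cap[\zeta,\gamma]=\emptyset$, then $a^*(\zeta')$ and $a^*(\zeta,\gamma,\zeta')$ are equivalent over $\beta$.
\end{enumerate}

For each $\zeta$, the condition $p$ forces the name $\dot y^*$ of $a^*(\zeta)$ to be a non-empty pruned tree. Choose $\beta(\zeta)$ and $q_\zeta\leq p$ forcing its leftmost branch into $[\dot y_{\beta(\zeta)}]$. Passing to a reduction, we may assume $q_\zeta\in\PP(a^*(\zeta)\cup a_{\beta(\zeta)})\times\CC$. By (1) and $(\dagger)$ we have $N_{\beta(\zeta)}\not\subseteq\zeta$. Put $\gamma(\zeta)=\sup N_{\beta(\zeta)}+1>\zeta$. By Fodor's lemma on the points of cofinality $\omega_1$, there is an unbounded $S\subseteq\omega_2$ such that for $\zeta<\zeta'$ in $S$
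\[
N_{\beta(\zeta')}\cap\zeta'\subseteq\zeta\quad\text{and}\quad\gamma(\zeta)<\zeta'.
\]
In particular $\beta(\zeta)\neq\beta(\zeta')$.

Identify the vertices of the different copies along the canonical isomorphisms. This affects no vertex of any $a_\beta$, as the copies of moving vertices have new labels. By the $\Delta$-system lemma there are $\zeta<\zeta'$ in $S$ such that, under this identification, the stems of $q_\zeta$ and $q_{\zeta'}$ agree at all common stages and their $\CC$-parts are compatible. Let $a^*=a^*(\zeta,\gamma(\zeta),\zeta')$. By (2) we can transport $q_\zeta$ to $a^*\cup a_{\beta(\zeta)}$, and by (3) we can transport $q_{\zeta'}$ to $a^*\cup a_{\beta(\zeta')}$. The resulting conditions extend $p$ and are compatible by Theorem~\ref{THM_Complete}(C). A common extension forces the leftmost branch of the tree $\dot y^*$ of $a^*$ into both $[\dot y_{\beta(\zeta)}]$ and $[\dot y_{\beta(\zeta')}]$. This is a contradiction.
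\end{proof}

As $\fc\leq\chi$ and $\chi\in\Theta$, Lemmas~\ref{LEM_Include}, \ref{LEM_Mad} and~\ref{LEM_Partition} show that $\PP\times\CC$ forces $\spec(\aT)=\Theta$ and $\spec(\fa)=\Lambda$. In cases (a), (b) and (c) no preparatory forcing was used, so the extension is c.c.c. This proves the Main Theorem.\qed

\end{document}
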